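\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}

\title{A short proof of the unstability of real analytic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bekka, Koike, Ohmoto, Shiota and Tanabe showed that a proper real analytic map which is $C^\infty$ stable fails to be $C^\omega$ stable once it has a Whitney umbrella or a swallowtail. We give a direct proof which treats all dimensions together. The perturbation is given by one explicit formula containing a real exponent, and two exponents are told apart by a Taylor expansion. No coherent sheaves, relative approximation, surgery or complexification appear in the argument.
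\end{abstract}

\maketitle

\section{Introduction}

By the work of J.~N.~Mather \cite{MatherII, MatherV}, a proper $C^\infty$ map is stable exactly when it is infinitesimally stable. One may ask whether a real analytic map with this property stays stable when both the perturbations and the coordinate changes are required to be analytic. K.~Bekka, S.~Koike, T.~Ohmoto, M.~Shiota and M.~Tanabe gave the following negative answer.

\begin{theorem}[{\cite[Theorem 1.1]{BKOST}}]\label{main}
Let $f\colon M\to N$ be a proper, $C^\infty$ stable, $C^\omega$ map between $C^\omega$ manifolds of dimensions $m$ and $n$. Assume either that $m<n$ and $f$ is not an immersion, or that $m\ge n$ and $f$ has an $A_3$-singular point. Then $f$ is not $C^\omega$ stable.
\end{theorem}

A special case is attributed in \cite{BKOST} to Shiota \cite[Fact 3.8]{Shiota}. The proof in \cite{BKOST}, written out for $(m,n)=(2,3)$, creates a singular point on the \emph{shank} of the umbrella, that is, on the analytic prolongation of the double curve beyond the image. This is done by an analytic surgery of $N$. The gluing map comes from a relative approximation theorem, deduced from Cartan's Theorems A and B and Tognoli's theorem.

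We keep their idea of damaging the shank, but we do it by a formula. For example, take $f(x,y)=(x^2,xy,y)$ and $q=(-1,0,0)$, and put
\[
g_\alpha=f+\bigl(0,\ (\varepsilon\circ f)\,|f-q|^\alpha,\ 0\bigr),\qquad 1<\alpha<2,
\]
where $\varepsilon$ is a small positive analytic function on $\R^3$. This map is analytic because $f$ omits $q$. Its double curve is $\bigl(u,\ \varepsilon(u,0,0)(u+1)^\alpha,\ 0\bigr)$ with $u>0$, and the prolongation of this curve displays the exponent $\alpha$ at $u=-1$. The point is that \emph{there are uncountably many exponents, whereas one equivalence class accounts for only countably many}. With one extra term, the same formula covers the swallowtail.

Two devices in the proof are classical. Functions of $|y-q|^2$, with $q$ outside a set but in its analytic closure, serve as counterexamples in analytic extension problems; see \cite[\S1]{FG} and the references there. The counting by a countable base is the one familiar from the Poincar\'e--Volterra theorem.

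\section{Preliminaries}

\subsection{$C^\omega$ stability and double values}\label{forms}

Manifolds are second countable and without boundary. Spaces of maps carry the Whitney $C^\infty$-topology.

\begin{definition}
(1) Let $r=\infty$ or $\omega$. A $C^r$ map $f\colon M\to N$ is \emph{$C^r$ stable} if every $C^r$ map $g$ in some neighborhood of $f$ is \emph{$C^r$-$\A$-equivalent} to $f$, that is, $f=\tau\circ g\circ\sigma^{-1}$ with $C^r$ diffeomorphisms $\sigma$ of $M$ and $\tau$ of $N$.

(2) Let $\Sigma(f)$ be the set of \emph{critical points}, at which $df$ is not surjective; thus $\Sigma(f)=M$ if $m<n$. Let $D(f)\subset N$ be the set of \emph{double values}, namely the points over which $f$ has at least two critical points.
\end{definition}

An equivalence as in (1) satisfies $\tau(D(g))=D(f)$. We compute the double values of the two normal forms $F$ that concern us. In both, $t$ denotes the trivial parameters.

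\medskip\noindent
-- \textbf{\emph{Whitney umbrella}} ($m<n<2m$):
\[
F(x,y,t)=(x^2,\ xy,\ y,\ t),\qquad x\in\R,\quad y\in\R^{n-m},\quad t\in\R^{2m-n-1}.
\]
Let $L$ be the subspace $\{(u,0,0,t)\}$ of the target. Then $D(F)=L\cap\{u>0\}$, and the shank $L\cap\{u<0\}$ contains no critical value.

\medskip\noindent
-- \textbf{\emph{Swallowtail}} ($A_3$, $m\ge n\ge3$):
\[
F(x,y,z,w,t)=(x^4+yx^2+zx+Q(w),\ y,\ z,\ t),
\]
where $Q$ is a nondegenerate quadratic form on $\R^{m-n}$ and $t\in\R^{n-3}$. The critical points over $(u,y,z,t)$ have $w=0$ and correspond to the real multiple roots of $P(x)=x^4+yx^2+zx-u$. There are two such roots exactly when $P=(x^2+y/2)^2$ with $y<0$. Let $L=\{z=0,\ u+y^2/4=0\}$, which becomes a linear subspace when we use $u+y^2/4$ as a coordinate in place of $u$. Then $D(F)=L\cap\{y<0\}$. The shank $L\cap\{y>0\}$ contains no critical value, since $P$ has no real root there.

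\medskip
For both normal forms, the origin is the only critical point over $0$, and the critical points over values near $0$ are near the origin.

\subsection{Classical facts}

Besides Sard's theorem, we use the following standard results.

\begin{enumerate}
\item[(F1)] A $C^\omega$ manifold embeds as a closed $C^\omega$ submanifold of a Euclidean space \cite{Grauert}. The nearest point projection of a tubular neighborhood is then analytic.

\item[(F2)] Analytic maps are dense in $C^\infty(N,\R^\ell)$. Immersions are dense in $C^\infty(M,N)$ if $n\ge2m$. The $C^1$ diffeomorphisms of $N$ form an open set in the Whitney $C^1$-topology. See \cite{Whitney} and \cite[Chapter 2]{Hirsch}.

\item[(F3)] Let $m<n$, and let $f$ be a $C^\infty$ germ at $p$ with $\ker df_p=\R e\ne0$. If the linear map $d^2f_p(e,\cdot)\colon T_pM\to\operatorname{coker}df_p$ is surjective and does not vanish at $e$, then $f$ is a Whitney umbrella in suitable $C^\infty$ coordinates \cite{Morin}.

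\item[(F4)] An analytic germ which has one of the above normal forms in $C^\infty$ coordinates also has it in $C^\omega$ coordinates. Indeed, one replaces the coordinate changes by Taylor polynomials of high degree and applies the finite determinacy of stable germs in the analytic category \cite{MatherIII}.
\end{enumerate}

\section{Proof of Theorem \ref{main}}

Throughout this section, $f$ satisfies the assumptions of Theorem \ref{main}, and $D=D(f)$.

\subsection{Bending the shank}

We first find a piece of shank which the rest of $f$ does not disturb. This is the only use of $C^\infty$ stability.

\begin{lemma}\label{chart}
There are a $C^\omega$ chart $V\subset N$, identified with a convex open neighborhood of $0$ in $\R^n$, and a linear subspace $L\subsetneq\R^n$ such that $D\cap V$ is a nonempty open subset of $L$ and the origin $q$ of $V$ is not a critical value of $f$.
\end{lemma}

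\begin{proof}
We claim that $f$ has an umbrella or swallowtail point $p$ which is the only critical point over $f(p)$. Since $f$ is $C^\infty$ stable, it suffices to obtain such a point after arbitrarily small $C^\infty$ perturbations.

If $m\ge n$, a swallowtail point $p$ is given. If $m<n$, then $n<2m$ by (F2) and stability, so $n-m+1\le m$. Hence a small change of the $2$-jet at a non-immersive point $p$ achieves the conditions of (F3), and makes $p$ an umbrella point.

In normal form coordinates at $p$, put $f_c=f+\chi c$. Here $\chi$ is a bump function supported in the chart and equal to $1$ on an open set $W\ni p$, and $c$ is a small regular value of $f$, provided by Sard's theorem. The type of $p$ is unchanged, and $f_c(p)=c$. The map $f_c$ has no other critical point over $c$ in $W$, by the normal form, and none outside $\operatorname{supp}\chi$, by the choice of $c$. For small $c$ it has none in the compact set $\operatorname{supp}\chi\setminus W$, because $f$ has no critical point over $0$ there. The claim follows.

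Return to the original $f$ and take analytic normal form coordinates at such a point $p$, by (F4). As $f$ is proper, all critical points over values near $f(p)$ are near $p$. So in a small ball $V$ around $f(p)$, the critical values and the double values are those described in \S\ref{forms}. It remains to move the origin to a point $q\in V$ of the shank.
\end{proof}

Fix $V$, $L$ and $q$. By (F1), we regard $M$ and $N$ as closed analytic submanifolds of $\R^\ell$ with the induced metrics. Let $\pi$ be the projection of a tubular neighborhood onto $N$. We write $|\cdot|$ for the norm of $\R^\ell$, and $\|\cdot\|$ for the norm it induces on the coordinate space $\R^n=T_qN$.

\begin{lemma}\label{bend}
Let $\U$ be a neighborhood of $f$ and let $1<\alpha<2$. There are a $C^\omega$ map $g\in\U$ and a $C^1$ diffeomorphism $h$ of $N$, fixing $q$ and analytic on $N\setminus\{q\}$, such that $D(g)=h(D)$ and, in the chart $V$,
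\begin{equation}\label{exp}
h^{\pm1}(y)=y\pm\|y\|^\alpha v+o(\|y\|^\alpha)\quad(y\to0)\qquad\text{for some } v\notin L.
\end{equation}
\end{lemma}

\begin{proof}
The analytic function $j(x)=\det(df_x\,df_x^*)$ vanishes exactly on $\Sigma(f)$. For a small $C^\infty$ map $X\colon N\to\R^\ell$, put
\[
H(y,s)=\pi\Bigl(y+\bigl(|y-q|^2+s\bigr)^{\alpha/2}X(y)\Bigr),
\]
\[
h(y)=H(y,0),\qquad g(x)=H\bigl(f(x),j(x)^2\bigr).
\]
(If $m<n$, then $j=0$ and simply $g=h\circ f$.) Since $q$ is not a critical value, $|f-q|^2+j^2$ is positive on $M$. Thus $g$ is smooth, and it is analytic if $X$ is.

The map $R_x=df_x^*\operatorname{adj}(df_x\,df_x^*)$, where $\operatorname{adj}$ is the adjugate, satisfies $df_xR_x=j(x)\,\mathrm{id}$. Taking the partial derivatives of $H$ at $(f(x),j(x)^2)$, we get
\begin{equation}\label{dg}
dg_x=H_y\,df_x+2j(x)H_s\,dj_x,\qquad dg_xR_x=j(x)B_x,
\end{equation}
where $B_x=H_y+2H_s\,dj_xR_x\colon T_{f(x)}N\to T_{g(x)}N$.

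For $X=0$ we have $g=f$, $h=\mathrm{id}$ and $B_x=\mathrm{id}$. The map $B_x$ and each jet of $g$ at $x$ depend continuously on $x$ and on a finite jet of $X$ at $f(x)$. Since $\alpha>1$, the $1$-jet of $h$ at $y$ depends continuously on $y$ and on the $1$-jet of $X$ at $y$. By the properness of $f$ and (F2), there is therefore an open neighborhood of $X=0$ on which $g\in\U$, $h$ is a $C^1$ diffeomorphism, and every $B_x$ is invertible. In this neighborhood, the condition $v:=d\pi_q(X(q))\notin L$ defines an open subset, which is nonempty as a bump function shows. By (F2), we choose an analytic $X$ in it.

By \eqref{dg}, $dg_x$ has rank less than $n$ where $j(x)=0$, and is surjective elsewhere. So $\Sigma(g)=\Sigma(f)$. On this set $g=h\circ f$, whence $D(g)=h(D)$.

Finally, the distance in $\R^\ell$ from $q$ to the point with coordinates $y$ is $\|y\|(1+o(1))$. Expanding $\pi$ to first order gives \eqref{exp} for $h$. In particular $dh_q=\mathrm{id}$, and the formula for $h^{-1}$ follows.
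\end{proof}

\subsection{Obstruction to $C^\omega$ stability}\label{proof}

Suppose that all $C^\omega$ maps in a neighborhood $\U$ of $f$ are $C^\omega$-$\A$-equivalent to $f$. For each $\alpha\in(1,2)$, take $g_\alpha$, $h_\alpha$, $v_\alpha$ from Lemma \ref{bend}, and a $C^\omega$ diffeomorphism $\tau_\alpha$ of $N$ with $\tau_\alpha(D(g_\alpha))=D$. Then $k_\alpha=\tau_\alpha\circ h_\alpha$ is a $C^1$ diffeomorphism of $N$ preserving $D$.

\medskip\noindent
\emph{Choice of two exponents.}
Fix $b\in D\cap V$, and let $K\subset L\cap V$ be the segment from $b$ to $q$. Fix also a countable base of $N$. By compactness, for each $\alpha$ some finite union $O_\alpha$ of basic open sets satisfies $k_\alpha(K)\subset O_\alpha\subset k_\alpha(V)$. There are only countably many such unions, so $O_\alpha=O_\beta$ for some $\alpha<\beta$. Put
\[
k=k_\beta^{-1}\circ k_\alpha=h_\beta^{-1}\circ\tau\circ h_\alpha,\qquad \tau=\tau_\beta^{-1}\circ\tau_\alpha .
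\]
Then $k(D)=D$ and $k(K)\subset V$. Moreover, $k$ is analytic near every point $y$ with $y\ne q$ and $k(y)\ne q$.

\medskip\noindent
\emph{Continuation along the segment.}
Moving along $K$ from $b$, let $a$ be the first point with $a=q$ or $k(a)=q$. We have $a\ne b$, because $b$ and $k(b)$ lie in $D$ and $q$ does not. Since $D\cap V$ is an open subset of $L$, the map $k$ sends a neighborhood of $b$ in $L$ into $L$. By the identity theorem, the same holds at every point of the half-open segment $[b,a)$, along which $k$ is analytic. By continuity, $k(a)\in L$, and the invertible map $A=dk_a$ satisfies $A(L)=L$. Hence, with $e=b-a\in L\setminus\{0\}$,
\begin{equation}\label{inL}
r(t):=k(a+te)-k(a)-tAe\in L\qquad(0\le t\le1).
\end{equation}

\medskip\noindent
\emph{The leading term of $r$.}
Suppose first that $a=q$. Near $q$ we have
\[
h_\beta^{-1}(\tau(y))=k(q)+Ay+O(\|y\|^\beta),
\]
by \eqref{exp} if $\tau(q)=q$, and by analyticity otherwise. Substituting $y=h_\alpha(te)$ and using $\alpha<\beta$, we obtain
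\[
r(t)=t^\alpha\|e\|^\alpha Av_\alpha+o(t^\alpha).
\]
Suppose next that $a\ne q$, so that $k(a)=q$. Then $\tau\circ h_\alpha$ is analytic near $a$, and $\tau(h_\alpha(a+te))=tAe+O(t^2)$. By \eqref{exp} and $\beta<2$,
\[
r(t)=-t^\beta\|Ae\|^\beta v_\beta+o(t^\beta).
\]
Neither $Av_\alpha$ nor $v_\beta$ lies in $L$, so both cases contradict \eqref{inL}. Theorem \ref{main} is proved. \qed

\subsection{Remark on the number of analytic classes}

The argument of \S\ref{proof} needs only that the sets $k_\alpha(D)$ coincide for uncountably many $\alpha$. It therefore shows that any single $C^\omega$-$\A$-class contains $g_\alpha$ for at most countably many $\alpha$. Consequently, every neighborhood of $f$ contains uncountably many analytic maps which are $C^\infty$-$\A$-equivalent to $f$ and pairwise not $C^\omega$-$\A$-equivalent.

\end{document}
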